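\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bomega}{\bar{\omega}}
\newcommand{\as}{\mbox{-a.s.}}
\DeclareMathOperator{\esssup}{ess\,sup}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=1pt,parsep=2pt}
\numberwithin{equation}{section}

\begin{document}
\title{Sublinear Expectations on Path Space by Lifting}
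\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nutz and van Handel
on time-consistent sublinear expectations. A single elementary lemma, which
lifts a random variable through a continuous map, takes the place of the
theorems on measurability, integration and selection for analytic sets used
in earlier proofs. We also show that the tower property, as originally
stated, can fail when an expectation has the form $\infty-\infty$, and we
prove the identity that replaces it in that case.
\end{abstract}

{\small
\noindent\emph{Keywords} Sublinear expectation; Time-consistency; Dynamic
programming; Analytic set; Measurable hull

\noindent\emph{AMS 2020 Subject Classification} 93E20; 60G65; 28A05; 28B20}

\section{Introduction}

We consider the conditional sublinear expectations
\[
  \cE_\tau(\xi)(\omega)=\sup_{P\in\cP(\tau,\omega)}E^P[\xi^{\tau,\omega}]
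\]
on the space $\Omega$ of continuous paths. Here $\cP(\tau,\omega)$ is a set
of laws by which the path $\omega$ may be continued after the stopping time
$\tau$, and $\xi^{\tau,\omega}$ is the payoff $\xi$ seen as a function of the
continuation. Under natural conditions on these sets, the main theorem of
Nutz and van Handel \cite[Thm.\,2.3]{NvH} asserts that $\cE_\tau$ preserves
upper semianalytic functions, aggregates the essential suprema of the linear
conditional expectations, and has the tower property
\begin{equation}\label{eq:intro}
  \cE_\sigma(\xi)=\cE_\sigma(\cE_\tau(\xi)),\qquad \sigma\le\tau.
\end{equation}
Our aim is to prove this from basic measure theory (Theorem~\ref{th:main}).

The starting point is that a random variable with values in the range of a
continuous map of Polish spaces has, almost surely, a measurable preimage
(Lemma~\ref{le:lift}). The proof is a short recursion, and it shows at the
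same time that analytic sets are universally measurable. We then lift twice.
Lifting the payoff turns $\xi$ into a \emph{continuous} function on another
Polish space, and this makes it evident that
\[
  T=\big\{(\omega,r,P):\ P\in\cP(\tau,\omega),\
  r\le E^P[\xi^{\tau,\omega}]\big\}
\]
is analytic. Lifting the pair formed by the stopped path and a target value
to $T$ produces a nearly optimal continuation. As the lemma applies to any
$\sigma$-field, this continuation is measurable for the raw filtration from
the outset, and it can be pasted as it is.

One correction to the statement is needed. In \cite{NvH}, \eqref{eq:intro} is
claimed even when expectations of the form $\infty-\infty$ occur, these being
read as $-\infty$. That claim fails already for the Wiener measure. We prove
\eqref{eq:intro} and its almost sure version wherever the left-hand side
involves no such expectation, and all other assertions exactly as they stand
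in \cite{NvH}. Section~\ref{se:counter} contains the counterexample and a
form of \eqref{eq:intro} that holds with no integrability condition.

Let us compare the argument with earlier ones. The proof in \cite{NvH}
imports Lusin's measurability theorem, the theorem on integrating
semianalytic functions against Borel kernels, the $\varepsilon$-optimal form
of the Jankov--von Neumann theorem, and the composition rule for universally
measurable maps; see \cite[Props.\,7.42, 7.48, 7.50, 7.44]{BS}. To apply
them, it uses a monotone class argument, an extension of Galmarino's test to
universal completions, and a modification of the selector on a nullset. The
related results of \cite{Bartl,ET,FZ,Zitkovic} also rest on the theory of
analytic sets, and \cite{ET} develops the underlying selection theory from
Choquet's capacitability theorem. None of these results is quoted below. We
even prove the few stability properties of analytic sets that we use. The
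saving is possible because each assertion can be checked under one measure at
a time, so that a selector serving all measures at once is never needed.

The ingredients are classical. Lemma~\ref{le:lift} is a form of the almost
sure selection theorem of von Neumann and Aumann \cite{Aumann,vN}. Its proof
combines the successive approximations of Kuratowski and Ryll-Nardzewski
\cite{KRN} with the measurable hulls of Szpilrajn-Marczewski (cf.\
\cite[Thm.\,29.13]{Kechris}); see \cite{Theo} for another approach to section
theorems through outer measure. Lifting a measure along a surjection is a
standard device for Souslin spaces and their spaces of measures (cf.\
\cite[Thm.\,9.1.5]{Bogachev} and \cite[Ch.\,III]{DM}). Finally, conditioning
and pasting play the same roles as in \cite{NvH}. Our contribution is to
reduce the entire theorem to the one lemma.

\section{General Construction}

\subsection{Notation}\label{se:notation}

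For a Polish space $X$, we write $\fP(X)$ for its Borel probability measures
with the weak topology. This is a Polish space whose Borel $\sigma$-field is
generated by the evaluations $P\mapsto P(A)$
\cite[Thms.\,17.23, 17.24]{Kechris}. Given a $\sigma$-field $\cG$, let
$\cG^P$ be its completion under $P|_\cG$, and let $\cG^*$ be the intersection
of its completions under all probability measures on $\cG$.

Functions may take values in $\oR=[-\infty,\infty]$. As in \cite{NvH}, we set
$\sup\varnothing=-\infty$ and $E^P[\zeta]=E^P[\zeta^+]-E^P[\zeta^-]$ with
$\infty-\infty:=-\infty$, and likewise for conditional expectations. The
integral so defined is monotone. We call $\zeta$ \emph{quasi-integrable} if
$E^P[\zeta^+]$ or $E^P[\zeta^-]$ is finite. Then
\begin{equation}\label{eq:linear}
  E^P[\zeta]\le E^P\big[E^P[\zeta|\cG]\big],
  \quad\mbox{with equality if $\zeta$ is quasi-integrable,}
\end{equation}
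since the left-hand side is $-\infty$ in the remaining case.

Let $\Omega=C_0(\R_+,\R^d)$ be the Polish space of continuous paths starting
at zero, with Borel $\sigma$-field $\cF$, canonical process $B$ and raw
filtration $(\cF_t)$. All stopping times are finite and refer to this
filtration. We set
\[
  (\omega\otimes_\tau\omega')_u
  =\omega_{u\wedge\tau(\omega)}+\omega'_{(u-\tau(\omega))^+},\qquad
  \xi^{\tau,\omega}(\omega')=\xi(\omega\otimes_\tau\omega');
\]
the concatenation is a Borel function of $(\omega,\omega')$. By the usual
Galmarino test \cite[Nos.\,IV.94--103]{DM}, the map
$\iota_\tau(\omega)=\omega_{\cdot\wedge\tau(\omega)}$ generates $\cF_\tau$,
we have $\tau(\omega')=\tau(\omega)$ when $\omega'=\omega$ on
$[0,\tau(\omega)]$, and $\tau^{s,\bomega}-s$ is a stopping time when
$\tau\ge s$.

Let $\theta$ be a stopping time, $P\in\fP(\Omega)$, and let
$\nu:\Omega\to\fP(\Omega)$ be $\cF_\theta$-measurable. The pasted measure
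$P\otimes_\theta\nu$ is the law of $\omega\otimes_\theta\omega'$ under
$\nu(d\omega';\omega)P(d\omega)$. It agrees with $P$ on $\cF_\theta$, and for
$\cF^*$-measurable $\zeta$,
\begin{equation}\label{eq:paste}
  E^{P\otimes_\theta\nu}[\zeta|\cF_\theta](\omega)
  =E^{\nu(\omega)}[\zeta^{\theta,\omega}]\quad\mbox{for $P$-a.e.\ }\omega.
\end{equation}
For Borel $\zeta\ge0$, this holds because
$(\1_A\zeta)^{\theta,\omega}=\1_A(\omega)\zeta^{\theta,\omega}$ for
$A\in\cF_\theta$. In general, enclose each of $\zeta^\pm$ between two Borel
functions that agree $P\otimes_\theta\nu$-a.s. We denote by
$P^{\theta,\omega}$ a regular conditional law of $B_{\theta+\cdot}-B_\theta$
given $\cF_\theta$ under $P$, so that $P=P\otimes_\theta P^{\theta,\cdot}$.

A subset of a Polish space is \emph{analytic} if it is a continuous image of
a (possibly empty) Polish space, and a function $\xi$ is \emph{upper
semianalytic} if $\{\xi>c\}$ is analytic for all $c\in\R$. The analytic sets
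include the Borel sets and are stable under countable unions, countable
intersections, and Borel images and preimages; in particular, the definition
agrees with that of \cite{NvH}. Here is the standard argument. If
$A_n=f_n(Z_n)$, then $\bigcup A_n$ is an image of the disjoint sum of the
$Z_n$, and $\bigcap A_n$ is an image of the closed set
$\{f_1(z_1)=f_2(z_2)=\cdots\}\subseteq\prod Z_n$. Closed sets are Polish,
hence analytic, and they generate the Borel sets under these two operations.
Lastly, a Borel map $h:X\to Y$ has a Borel graph $G$, and $h(A)$ and
$h^{-1}(A')$ are projections of $G\cap(A\times Y)$ and $G\cap(X\times A')$.

\subsection{Main Result}

We are given sets $\cP(s,\omega)\subseteq\fP(\Omega)$, for
$(s,\omega)\in\R_+\times\Omega$, which depend on $\omega$ only through
$\omega|_{[0,s]}$ and are such that $\cP:=\cP(0,\omega)$ is nonempty. We
abbreviate $\cP(\tau(\omega),\omega)$ to $\cP(\tau,\omega)$ and write
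$\cP(\tau;P)=\{P'\in\cP:P'=P\mbox{ on }\cF_\tau\}$. The hypotheses are those
of \cite[Assumption~2.1]{NvH}.

\begin{assumption}\label{as:main}
For all $(s,\bomega)\in\R_+\times\Omega$, $P\in\cP(s,\bomega)$ and stopping
times $\tau\ge s$, the following hold with $\theta=\tau^{s,\bomega}-s$.
\begin{enumerate}
\item \emph{Measurability:} $\{(P',\omega):P'\in\cP(\tau,\omega)\}$ is
  analytic in $\fP(\Omega)\times\Omega$.
\item \emph{Invariance:}
  $P^{\theta,\cdot}\in\cP(\tau,\bomega\otimes_s\cdot)$ $P$-a.s.
\item \emph{Pasting:} $P\otimes_\theta\nu\in\cP(s,\bomega)$ for every
  $\cF_\theta$-measurable $\nu:\Omega\to\fP(\Omega)$ with
  $\nu(\cdot)\in\cP(\tau,\bomega\otimes_s\cdot)$ $P$-a.s.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:main}, consider stopping times $\sigma\le\tau$ and
an upper semianalytic $\xi:\Omega\to\oR$. Then
\[
  \cE_\tau(\xi)(\omega):=\sup_{P\in\cP(\tau,\omega)}E^P[\xi^{\tau,\omega}]
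\]
defines an upper semianalytic, $\cF_\tau^*$-measurable function, and
\begin{equation}\label{eq:ess}
  \cE_\tau(\xi)=\mathop{\esssup^P}_{P'\in\cP(\tau;P)}E^{P'}[\xi|\cF_\tau]
  \quad P\as\quad\mbox{for all }P\in\cP.
\end{equation}
We have $\cE_\sigma(\xi)\le\cE_\sigma(\cE_\tau(\xi))$ everywhere. If
$\Omega_0$ is the set of all $\omega$ such that $\xi^{\sigma,\omega}$ is
quasi-integrable under each $P\in\cP(\sigma,\omega)$, then
\begin{equation}\label{eq:tower}
  \cE_\sigma(\xi)(\omega)=\cE_\sigma(\cE_\tau(\xi))(\omega)
  \quad\mbox{for all }\omega\in\Omega_0,
\end{equation}
and for all $P\in\cP$,
\begin{equation}\label{eq:esstower}
  \cE_\sigma(\xi)=\mathop{\esssup^P}_{P'\in\cP(\sigma;P)}
  E^{P'}[\cE_\tau(\xi)|\cF_\sigma]\quad P\as\mbox{ on }\Omega_0.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The set $\Omega_0$ consists of the paths at which $\cE_\sigma(\xi)$ is
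  defined without the convention for $\infty-\infty$. For instance,
  $\Omega_0=\Omega$ if $\xi$ is bounded from one side. The other paths are
  treated in Section~\ref{se:counter}.
\item The two variants noted in \cite{NvH} have the same proof: $\R^d$ may be
  any separable Fr\'echet space, and one may restrict both the assumption and
  the theorem to deterministic times.
\end{enumerate}
\end{remark}

The following lemma is our only tool. Its last assertion shows, in
particular, that the integrals in the theorem are defined.

\begin{lemma}[Lifting]\label{le:lift}
Let $(\Omega,\cG,P)$ be a probability space, $f:Z\to X$ a continuous map of
nonempty Polish spaces, and $U:\Omega\to X$ a $\cG^P$-measurable map. There
is a $\cG$-measurable $L:\Omega\to Z$ such that
\[
  f(L)=U\quad P\as\mbox{ on }\{U\in f(Z)\}.
\]
Consequently, $\eta(U)$ is $\cG^*$-measurable whenever $U$ is
$\cG$-measurable and $\eta:X\to\oR$ is upper semianalytic.
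\end{lemma}

\begin{proof}
Every $A\subseteq\Omega$ has a \emph{hull}, that is, a superset $H\in\cG$ of
minimal probability. By minimality, any set in $\cG^P$ that contains $A$ also
contains $H$ up to a nullset.

Fix a complete metric $\rho<1$ on $Z$ and a dense sequence $(z_k)_{k\ge1}$.
For $n\ge0$, let $O_{n,k}$ be the open ball of radius $2^{-n}$ around $z_k$,
and let $H_{n,k}$ be a hull of $\{U\in f(O_{n,k})\}$. Outside a single
nullset $N\in\cG$, we have
\begin{equation}\label{eq:hull}
  H_{n,k}\ \subseteq\ \big\{U\in\overline{f(O_{n,k})}\big\}\ \cap
  \bigcup_{j:\,z_j\in O_{n,k}}H_{n+1,j}\qquad\mbox{for all }n,k.
\end{equation}
Indeed, the right-hand side is in $\cG^P$, and it contains
$\{U\in f(O_{n,k})\}$ because the balls $O_{n+1,j}$ centered in $O_{n,k}$
cover $O_{n,k}$.

For $\omega\in H_{0,1}\setminus N$, set $k_0=1$ and, using \eqref{eq:hull},
let $k_{n+1}$ be the least $j$ with $z_j\in O_{n,k_n}$ and
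$\omega\in H_{n+1,j}$. The $k_n$ are $\cG$-measurable functions of $\omega$
and $\rho(z_{k_n},z_{k_{n+1}})<2^{-n}$, so $L:=\lim_n z_{k_n}$ exists and is
$\cG$-measurable; set $L=z_1$ elsewhere. The balls $O_{n,k_n}$ shrink to
$L(\omega)$, while $U(\omega)\in\overline{f(O_{n,k_n})}$ for all $n$. Hence
$U(\omega)=f(L(\omega))$ by continuity. As $O_{0,1}=Z$, the set $H_{0,1}$
contains $\{U\in f(Z)\}$, and the first claim follows.

In particular, $\{U\in f(Z)\}$ differs from $\{U=f(L)\}$ by a nullset, so it
belongs to $\cG^P$. For the second claim, apply this to every $P$ and every
nonempty set $\{\eta>c\}=f(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $V=\cE_\tau(\xi)$.

\medskip\noindent\emph{Step 1.}
We first lift the payoff, in order to show that
\[
  T=\big\{(\omega,r,P)\in\Omega\times\oR\times\fP(\Omega):\
  P\in\cP(\tau,\omega),\ r\le E^P[\xi^{\tau,\omega}]\big\}
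\]
is analytic. The function
$\eta(\omega,\omega')=\xi(\omega\otimes_\tau\omega')$ is upper semianalytic.
Its hypograph
\[
  \{(x,r)\in\Omega^2\times\oR:\ r\le\eta(x)\}
  =\bigcap_{c\in\mathbb{Q}}\big(\{r\le c\}\cup\{\eta(x)>c\}\big)
\]
is therefore the range of a continuous map $(f,g):Z\to\Omega^2\times\oR$ on a
Polish space $Z$. For all $\omega\in\Omega$ and $P\in\fP(\Omega)$, we claim
that
\begin{equation}\label{eq:max}
  E^P[\xi^{\tau,\omega}]
  =\max\big\{E^Q[g]:\ Q\in\fP(Z),\ Q\circ f^{-1}=\delta_\omega\times P\big\}.
\end{equation}
Any such $Q$ satisfies $E^Q[g]\le E^Q[\eta(f)]=E^P[\xi^{\tau,\omega}]$. To
attain equality, apply Lemma~\ref{le:lift} on $(\Omega,\cF,P)$ to the map
$(f,g)$ and to $U(\omega')=(\omega,\omega',\xi^{\tau,\omega}(\omega'))$, and
let $Q$ be the law of $L$.

By \eqref{eq:max}, $T$ is the projection of the set of all $(\omega,r,P,Q)$
such that
\[
  P\in\cP(\tau,\omega),\qquad Q\circ f^{-1}=\delta_\omega\times P,\qquad
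  r\le E^Q[g].
\]
The first condition is analytic by Assumption~\ref{as:main}(i). The second is
closed, as weak convergence is preserved by continuous maps and by products.
The third is Borel, as $E^Q[g^\pm]=\sup_{m\ge1}E^Q[g^\pm\wedge m]$ is lower
semicontinuous in $Q$. Thus $T$ is analytic.

For $c\in\R$, the set $\{V>c\}$ is the projection of $T\cap\{r>c\}$, so $V$
is upper semianalytic. Since $V=V(\iota_\tau)$, Lemma~\ref{le:lift} shows
that $V$ is $\cF_\tau^*$-measurable.

\medskip\noindent\emph{Step 2.}
Next, we lift a target value. Let $s,\bomega,P,\tau,\theta$ be as in
Assumption~\ref{as:main}, let $n\ge1$, and set
\[
  \zeta=\xi^{s,\bomega},\qquad W=V^{s,\bomega},\qquad W_n=(W\wedge n)-1/n.
\]
We show that there is $P_n\in\cP(s,\bomega)$, equal to $P$ on $\cF_\theta$,
such that
\begin{equation}\label{eq:key}
  E^P[\zeta|\cF_\theta]\le W\qquad\mbox{and}\qquad
  E^{P_n}[\zeta|\cF_\theta]\ge W_n\qquad P\as
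\end{equation}
The map $\gamma(\omega)=\bomega\otimes_s\iota_\theta(\omega)$ is
$\cF_\theta$-measurable, and $\gamma(\omega)$ is the path
$\bomega\otimes_s\omega$ stopped at $\tau$. Hence
\[
  \cP(\tau,\gamma(\omega))=\cP(\tau,\bomega\otimes_s\omega),\qquad
  \xi^{\tau,\gamma(\omega)}=\zeta^{\theta,\omega},\qquad V(\gamma)=W.
\]
By Assumption~\ref{as:main}(ii), $P^{\theta,\cdot}\in\cP(\tau,\gamma)$
$P$-a.s. Together with \eqref{eq:paste}, this gives the first inequality in
\eqref{eq:key}.

The pair $U=(\gamma,W_n)$ is $\cF_\theta^*$-measurable by
Lemma~\ref{le:lift}. It lies $P$-a.s.\ in the projection of $T$ onto
$\Omega\times\oR$: where $W>-\infty$ we have $W_n<V(\gamma)$, and where
$W=-\infty$ we may use the measure $P^{\theta,\cdot}$. Write $T$ as the range
of a continuous map $(p,q):Z'\to(\Omega\times\oR)\times\fP(\Omega)$ on a
Polish space $Z'$. Lemma~\ref{le:lift}, applied on $(\Omega,\cF_\theta,P)$,
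gives an $\cF_\theta$-measurable $L$ with $p(L)=U$ $P$-a.s. Then $\nu=q(L)$
is $\cF_\theta$-measurable and $(\gamma,W_n,\nu)\in T$ $P$-a.s.; that is,
\[
  \nu(\omega)\in\cP(\tau,\bomega\otimes_s\omega)\quad\mbox{and}\quad
  E^{\nu(\omega)}[\zeta^{\theta,\omega}]\ge W_n(\omega)
  \quad\mbox{for $P$-a.e.\ }\omega.
\]
By Assumption~\ref{as:main}(iii) and \eqref{eq:paste}, the measure
$P_n=P\otimes_\theta\nu$ is as required.

\medskip\noindent\emph{Step 3.}
The remaining assertions are read off from \eqref{eq:key}. Take $s=0$ and
$P\in\cP$. For $P'\in\cP(\tau;P)$, the first inequality gives
$E^{P'}[\xi|\cF_\tau]\le V$ $P'$-a.s., hence $P$-a.s., both sides being
$\cF_\tau^*$-measurable. As $P_n\in\cP(\tau;P)$ and $W_n\uparrow V$, the
second inequality then yields \eqref{eq:ess}.

Now fix $\bomega\in\Omega$ and take $s=\sigma(\bomega)$. On the paths
$\bomega\otimes_s\omega$ we have $\tau\ge\sigma=s$. Replacing $\tau$ by
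$\tau\vee s$ therefore changes neither $\theta$ nor $W$, and Step~2 applies
to each $P\in\cP(s,\bomega)$. Integrating \eqref{eq:key} and using
\eqref{eq:linear}, we get
\begin{equation}\label{eq:int}
  E^P[\zeta]\le E^P[W]\qquad\mbox{and, if }\bomega\in\Omega_0,\qquad
  E^P[W_n]\le E^{P_n}[\zeta]\le\cE_\sigma(\xi)(\bomega).
\end{equation}
Here $E^P[W_n]\to E^P[W]$: this is monotone convergence if
$E^P[W^-]<\infty$, and otherwise all terms equal $-\infty$. Taking suprema
over $P\in\cP(s,\bomega)$ gives
$\cE_\sigma(\xi)\le\cE_\sigma(V)$ at $\bomega$, with equality if
$\bomega\in\Omega_0$. This proves \eqref{eq:tower}. Finally,
\eqref{eq:esstower} follows from \eqref{eq:tower} and from \eqref{eq:ess}
applied to $V$ and $\sigma$.
\end{proof}

\section{A Counterexample}\label{se:counter}

In \cite[Thm.\,2.3]{NvH}, the identities \eqref{eq:tower} and
\eqref{eq:esstower} are stated with $\Omega$ in place of $\Omega_0$. We show
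that this is not possible, and then determine what holds instead.

\subsection{$\Omega_0$ Cannot Be Replaced by $\Omega$}

\begin{example}
Let $d=1$ and $\cP(s,\omega)=\{P_0\}$ for all $(s,\omega)$, where $P_0$ is
the Wiener measure. Assumption~\ref{as:main} holds by the strong Markov
property. Consider the continuous function
\[
  \xi=e^{B_1^2}(B_2-B_1).
\]
For every $\omega$, we have
$\cE_1(\xi)(\omega)=e^{\omega_1^2}E^{P_0}[B_1]=0$. On the other hand,
$E^{P_0}[e^{B_1^2}]=\infty$, so that $E^{P_0}[\xi^+]=E^{P_0}[\xi^-]=\infty$
by independence. Thus
\[
  \cE_0(\xi)=-\infty<0=\cE_0(\cE_1(\xi)),
\]
and both identities fail for $\sigma=0$ and $\tau=1$. Assigning another value
to $\infty-\infty$ would not help: for every $c\in\R$, the expectation of
$\xi+c$ has that form, whereas $\cE_0(\cE_1(\xi+c))=c$.
\end{example}

The point affected in \cite{NvH} is the use of Fubini's theorem for the
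pasted measure at the end of Step~2 of the proof. That step is valid for
quasi-integrable payoffs. A one-sided integrability condition is imposed from
the start in~\cite{Zitkovic}.

\subsection{The Tower Property for Arbitrary Payoffs}

The tower property holds at every path once we discard the measures that
contribute nothing to $\cE_\sigma(\xi)$.

\begin{proposition}
In the setting of Theorem~\ref{th:main}, we have for all $\bomega\in\Omega$
that
\[
  \cE_\sigma(\xi)(\bomega)
  =\sup\big\{E^P[\cE_\tau(\xi)^{\sigma,\bomega}]:\
  P\in\cP(\sigma,\bomega),\ E^P[\xi^{\sigma,\bomega}]>-\infty\big\}.
\]
\end{proposition}

\begin{proof}
We keep the notation of Steps~2 and~3, with $s=\sigma(\bomega)$. The first
inequality in \eqref{eq:int} gives ``$\le$''. Conversely, let
$P\in\cP(s,\bomega)$ satisfy $E^P[\zeta]>-\infty$, that is,
$E^P[\zeta^-]<\infty$, and fix $n$. By \eqref{eq:key}, $W_n$ is
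$P$-integrable and the $\cF_\theta$-measurable function
$h=E^{P_n}[\zeta^-|\cF_\theta]$ is finite $P$-a.s. Paste $P$ at $\theta$ with
the kernel that equals $\nu$ on $\{h\le k\}$ and $P^{\theta,\cdot}$ on
$\{h>k\}$. The resulting measure $R_k$ belongs to $\cP(s,\bomega)$ by
Assumption~\ref{as:main}(ii) and~(iii), and \eqref{eq:paste} gives
$E^{R_k}[\zeta^-]\le k+E^P[\zeta^-]<\infty$. Hence, by \eqref{eq:linear},
\eqref{eq:paste} and \eqref{eq:key},
\[
  \cE_\sigma(\xi)(\bomega)\ge E^{R_k}[\zeta]
  \ge E^P[W_n\1_{\{h\le k\}}]-E^P[\zeta^-\1_{\{h>k\}}].
\]
Letting $k\to\infty$ and then $n\to\infty$, we obtain
$\cE_\sigma(\xi)(\bomega)\ge E^P[W]$.
\end{proof}

\end{document}
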